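\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\chif}{\chi_f}
\newcommand{\den}{\operatorname{den}}
\newcommand{\sd}{\operatorname{sd}}
\title{Short proofs of stronger bounds on the denominator\\
of the fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\sd(n)$ be the largest reduced denominator of the fractional chromatic
number of a graph on $n$ vertices, and let $D(n)=2^{-n}(n+1)^{(n+1)/2}$.
Xu and Zhu recently showed that
$\sd(n)\le D(n)n^{-\frac12\log_2n+\frac14\log_2\log_2n+O(1)}$ and that
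$\limsup_{n\to\infty}\sd(n)^{1/n}\ge3^{1/3}$.
We give short elementary proofs of both results, in the stronger forms
\[
 \sd(n)\le D(n)\,e^{-\frac1{16}\sqrt{n\log n}}\ \text{ for large }n,
 \qquad
 \liminf_{n\to\infty}\sd(n)^{1/n}\ge\frac{1+\sqrt5}{2}.
\]
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, and $\log$ is the natural logarithm.
A \emph{fractional colouring} of a graph $G$ is a nonnegative weighting of the
independent sets of $G$ that covers every vertex with weight at least $1$. The
least possible total weight is the \emph{fractional chromatic number}
$\chif(G)$, which is rational. Write $\den(x)$ for the denominator of a
rational number $x$ in lowest terms, and put
\[
 \sd(n)=\max\{\den(\chif(G)):|V(G)|=n\}.
\]

Chv\'atal, Garey and Johnson~\cite{CGJ} showed that $\sd(n)$ is not
polynomially bounded and is at most $n^{n/2}$. Their upper bound rests on
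Cramer's rule and Hadamard's inequality, as does the sharper bound
\[
 \sd(n)\le D(n),\qquad D(n)=2^{-n}(n+1)^{(n+1)/2},
\]
of Alon, Tuza and Voigt~\cite{ATV}. The first exponential lower bound is due
to Fisher~\cite{Fisher}, who used the formula of Larsen, Propp and
Ullman~\cite{LPU} for Mycielskians. Bonamy, Hylasov\'a, Kaiser and
Sereni~\cite{BHKS} raised the base of the exponential to $\sqrt2$ with their
tower graphs. Xu and Zhu~\cite[Theorems~1.1 and~1.4]{XZ} then proved that
\begin{equation}\label{eq:XZ-upper}
 \sd(n)\le D(n)\,n^{-\frac12\log_2n+\frac14\log_2\log_2n+O(1)}
\end{equation}
for large $n$, and that
\begin{equation}\label{eq:XZ-lower}
 \limsup_{n\to\infty}\sd(n)^{1/n}\ge\max_{m\in\mathbb N}m^{1/m}=3^{1/3}.
\end{equation}

This paper gives simpler proofs of \eqref{eq:XZ-upper} and
\eqref{eq:XZ-lower}, and each proof yields a stronger statement. In the upper
bound, the factor $e^{-\Theta(\log^2n)}$ gained over $D(n)$ becomes
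$e^{-\Theta(\sqrt{n\log n})}$.

\begin{theorem}\label{thm:upper}
If $n$ is sufficiently large, then
\[
 \sd(n)\le D(n)\,e^{-\frac1{16}\sqrt{n\log n}}.
\]
\end{theorem}

As in the earlier proofs, we bound the determinant of an incidence matrix of
vertices and independent sets. From~\cite{XZ} we take the passage to a
critical subgraph and the observation that adjacent vertices have rows with
disjoint supports. Xu and Zhu exploit this by bounding the covariance
determinant of a star, and then building a spanning star forest from a maximum
matching with the theorems of Sperner and Hall. We avoid these steps by using
\emph{maximal} independent sets. Every zero in the row of a vertex then faces
a one in the row of a neighbour. So a row with many zeros has either a fairly
dense neighbouring row, which can be used to shorten it, or many sparse
neighbouring rows, which are short already.

The proof of \eqref{eq:XZ-lower} in~\cite{XZ} computes $\chif$ exactly for
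towers over complete graphs and checks that the resulting fraction is reduced.
We use the following graphs instead.

\begin{definition}\label{def:graph}
Let $k,\ell$ be positive integers with $\ell$ odd, and put $t=2\ell+1$. For
$1\le j\le k$, let
\[
 E_j=\{j-1,\,j-3,\,\ldots,\,j-\ell\}\cap\{1,\ldots,k\},
 \qquad L_j=E_j\cup\{j\}.
\]
The graph $G_{k,\ell}$, of order $k+t$, is built in four steps.
\begin{enumerate}
\item Take vertices $v_1,\ldots,v_k$, and join $v_j$ to $v_i$ for each
$i\in E_j$.
\item Take a clique $Z=\{z_1,\ldots,z_t\}$, whose subscripts are read
modulo~$t$.
\item Join $v_j$ to every vertex of $Z\setminus\{z_i:i\in L_j\}$.
\item Add the edge $v_kz_k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:gap}
Let $a_1=1$ and $a_j=\sum_{i\in E_j}a_i$ for $2\le j\le k$. Then
\[
 t<\chif(G_{k,\ell})\le t+\frac1{a_k}.
\]
\end{theorem}

A fraction that exceeds an integer by at most $1/a_k$ has denominator at least
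$a_k$. Thus we need no fractional clique, no exact value and no coprimality
argument, and the growth of $a_k$ gives the lower bound.

\begin{theorem}\label{thm:lower}
For every $n$ we have $\sd(n)\ge1.46^{\,n-10}$. Moreover,
\[
 \liminf_{n\to\infty}\sd(n)^{1/n}\ge\frac{1+\sqrt5}{2}.
\]
\end{theorem}

The first assertion uses only $\ell=3$ and already implies
\eqref{eq:XZ-lower}, because $3^{1/3}<1.45$. The general plan of the
construction comes from the towers of~\cite{BHKS,XZ}: the colours of a clique
are reused periodically along a long chain, and a small surplus of colours
grows by a linear recurrence. Step~3 is the standard way of encoding lists of
colours with a clique.

Sections~\ref{sec:upper} and~\ref{sec:lower} prove these theorems, assuming
only linear algebra and basic linear programming. They do not use the exact
tower formula of~\cite{XZ}. Since that formula is of interest in itself,
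Section~\ref{sec:tower} records a short verification of it.

\section{Proof of the upper bound}\label{sec:upper}

We first bound the denominator by a determinant, and the determinant by a
product with one factor for each vertex. We then use maximality to show that
the product is small.

\subsection{The determinant estimate from two orderings}

\begin{lemma}\label{lem:cramer}
Every graph $G$ has a nonempty induced subgraph $H$ such that
$\den(\chif(G))\le|\det A|$ for some square matrix $A$ whose rows are indexed
by $V(H)$ and whose columns are indicators of maximal independent sets of $H$.
\end{lemma}

\begin{proof}
Let $H$ be a smallest induced subgraph with $\chif(H)=\chif(G)$. By
linear-programming duality (see~\cite{SU}), $\chif(H)$ is the maximum of
$\sum_vw_v$ over the polytope of \emph{fractional cliques}, that is, of vectors
$w\ge0$ with $\sum_{v\in I}w_v\le1$ for every maximal independent set $I$ of
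$H$. Choose an optimal extreme point $w$. If $w_v=0$ for some $v$, then
$\chif(H-v)=\chif(H)$, contrary to the choice of $H$. So $w$ is determined by
$|V(H)|$ linearly independent equations $\sum_{v\in I}w_v=1$, which we write
as $A^{\mathsf T}w=\mathbf1$. By Cramer's rule, $(\det A)\sum_vw_v$ is an
integer.
\end{proof}

Fix such $H$ and $A$. Until the end of Proposition~\ref{prop:det}, let
$n=|V(H)|$ and $N=n+1$. Let $x_v\in\{0,1\}^N$ be the row of $A$ indexed by
$v$, with one zero appended, and let $p_v$ be the proportion of ones in $x_v$.
Let $p_v^*$ be the largest value of $p_u$ over the neighbours $u$ of $v$, with
$p_v^*=0$ if there are none. Put
\[
 g_v=4p_v(1-p_v)(1-p_v^*)\in[0,1].
\]

\begin{lemma}\label{lem:product}
We have $|\det A|^4\le D(n)^4\prod_{v\in V(H)}g_v$.
\end{lemma}

\begin{proof}
The $N\times N$ matrix whose rows are the all-one vector $\mathbf1$ and the
vectors $x_v$ has determinant $\pm\det A$. Order $V(H)$ arbitrarily. Let $h_v$
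be the squared distance from $x_v$ to the span of $\mathbf1$ and the vectors
$x_u$ with $u$ before $v$. Define $h_v'$ in the same way for the reverse
ordering. Gram--Schmidt orthogonalization gives
\begin{equation}\label{eq:GS}
 |\det A|^2=N\prod_vh_v=N\prod_vh_v'.
\end{equation}
Both $h_v$ and $h_v'$ are at most
\[
 \|x_v-p_v\mathbf1\|^2=Np_v(1-p_v)\le N/4 .
\]
Suppose that $u$ is a neighbour of $v$. The vector
$x_v-\frac12(\mathbf1-x_u)$ has entry $0$ wherever $x_u$ has entry $1$, and
entry $\pm\frac12$ elsewhere, so its squared norm is $N(1-p_u)/4$. Since $u$
precedes $v$ in one of the two orderings,
$\min\{h_v,h_v'\}\le N(1-p_u)/4$. It follows that
$h_vh_v'\le(N/4)^2g_v$ for every $v$. Now multiply the two products in
\eqref{eq:GS} and use $D(n)^2=N(N/4)^n$.
\end{proof}

\subsection{Maximality and completion of the proof}

Write $B(n)=D(n)e^{-\frac1{16}\sqrt{n\log n}}$.

\begin{proposition}\label{prop:det}
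If $n\ge16$, then $|\det A|\le B(n)$.
\end{proposition}

\begin{proof}
Put $\delta=\frac14\sqrt{(\log n)/n}$. Then $\delta\le1/9$ because $n\ge16$,
and $4\delta\le n^{-1/4}$ because $\log n\le\sqrt n$. By
Lemma~\ref{lem:product}, it suffices to prove
$\prod_vg_v\le e^{-\delta n}$. This is clear if $g_v\le1-\delta$ for all $v$.

Suppose that $g_v>1-\delta$ for some $v$. Then $p_v^*<\delta$, and
$4p_v(1-p_v)>8/9$, so $p_v<2/3$. Every maximal independent set contains $v$ or
a neighbour of $v$. Hence
\[
 \sum_{u\sim v}p_u\ \ge\ \frac n{n+1}-p_v\ >\ \frac14 .
\]
Each term of the sum is less than $\delta$, so $v$ has more than $1/(4\delta)$
neighbours $u$, and each satisfies $g_u\le4p_u<n^{-1/4}$. All other factors
are at most $1$, and therefore
\[
 \prod_{u\in V(H)}g_u\le n^{-1/(16\delta)}=e^{-\delta n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ have $n$ vertices, and let $m\le n$ be the order of the subgraph given
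by Lemma~\ref{lem:cramer}. Then $\den(\chif(G))$ is at most $B(m)$ if
$m\ge16$, and at most $15!$ otherwise. Since $B(j+1)/B(j)\to\infty$ as
$j\to\infty$, both bounds are at most $B(n)$ once $n$ is large.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Let $G=G_{k,\ell}$. We show that total weight $t$ would force each $v_j$ to
copy $z_j$, which the edge $v_kz_k$ forbids. On the other hand, one spare
colour at $v_1$ lets each $v_j$ do without $a_j$ of the colours of $z_j$.

\subsection{The forcing argument}

\begin{lemma}\label{lem:force}
We have $\chif(G)>t$.
\end{lemma}

\begin{proof}
Suppose that $G$ has a fractional colouring of total weight at most $t$, and
call its sets of positive weight \emph{classes}. Since $Z$ is a clique of
order $t$, every class contains a vertex of $Z$, and every vertex of $Z$ is
covered with weight exactly $1$.

We prove by induction on $j$ that $v_j$ and $z_j$ lie in the same classes.
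A class containing $v_j$ contains $z_i$ for some $i\in L_j$. If $i\in E_j$,
then by induction it also contains the neighbour $v_i$ of $v_j$, which is
impossible. So every class containing $v_j$ contains $z_j$. These classes have
total weight at least $1$, so no other class contains $z_j$. This completes
the induction, and the case $j=k$ contradicts $v_kz_k\in E(G)$.
\end{proof}

\subsection{The colouring with one spare colour}

A \emph{$b$-fold colouring} gives each vertex a set of $b$ colours so that
adjacent vertices have disjoint sets. If it uses at most $r$ colours, then
weighting each colour class by $1/b$ shows that $\chif\le r/b$.

\begin{lemma}\label{lem:colour}
The graph $G$ has an $a_k$-fold colouring with $ta_k+1$ colours.
\end{lemma}

\begin{proof}
Give $z_1,\ldots,z_t$ disjoint sets $C_1,\ldots,C_t$ of $a_k$ colours each,
and read the subscripts of $C$ modulo $t$. Since $j-1\in E_j$ for $j\ge2$, we
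have $1=a_1\le\cdots\le a_k$. For each $j\in\{1,\ldots,k\}$ we may therefore
choose $R_j\subseteq C_j$ with $|R_j|=a_j$. Give $v_j$ the set
\[
 (C_j\setminus R_j)\cup\bigcup_{i\in E_j}R_i,
\]
and give $v_1$ one new colour in addition. The elements of $L_j$ are distinct
modulo $t$, so the union is disjoint, and the definition of $a_j$ shows that
$v_j$ receives exactly $a_k$ colours.

Apart from the new colour, $v_j$ uses only colours of the vertices $z_i$ with
$i\in L_j$. Also, $v_k$ uses no colour of $z_k$, since $R_k=C_k$. This deals
with all edges meeting $Z$.

Consider an edge $v_iv_j$ with $i\in E_j$. The set $L_i\cup L_j$ lies in
$\{j-2\ell,\ldots,j\}$, so its elements are distinct modulo $t$. A colour
shared by $v_i$ and $v_j$ must therefore lie in $C_h$ for some
$h\in L_i\cap L_j$. The elements of $E_i$ and those of $E_j$ have opposite
parities, so $h=i$. Within $C_i$, however, $v_i$ uses $C_i\setminus R_i$ and
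$v_j$ uses $R_i$. Hence no colour is shared.
\end{proof}

Lemmas~\ref{lem:force} and~\ref{lem:colour} prove Theorem~\ref{thm:gap}.

\subsection{Growth of the denominators}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\chif(G_{k,\ell})=p/q$ in lowest terms, then Theorem~\ref{thm:gap} gives
$1\le p-tq\le q/a_k$. Thus $\sd(k+2\ell+1)\ge a_k$. Suppose that $c>1$
satisfies
\begin{equation}\label{eq:c}
 c^{-1}+c^{-3}+\cdots+c^{-\ell}\ge1 .
\end{equation}
Then $a_j\ge c^{\,j-\ell}$ for all $j$. Indeed, this holds for $j\le\ell$
because $a_j\ge1$, and follows for $j>\ell$ by induction from
$a_j=a_{j-1}+a_{j-3}+\cdots+a_{j-\ell}$. Consequently
\[
 \sd(n)\ge c^{\,n-3\ell-1}
\]
for every $n$, the cases $n\le2\ell+1$ being trivial.

Condition~\eqref{eq:c} holds for $\ell=3$ and $c=1.46$, which gives the first
assertion. If $1<c<(1+\sqrt5)/2$, then
$c^{-1}+c^{-3}+\cdots=c/(c^2-1)>1$, so \eqref{eq:c} holds for some odd $\ell$.
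This gives the second.
\end{proof}

\section{A remark on the tower formula}\label{sec:tower}

Let $m\ge2$ and $k\ge\ell\ge1$. The tower $T_{k,\ell}(K_m)$ consists of a
clique $\{z_1,\ldots,z_\ell\}$ and layers $\{p_{i,1},\ldots,p_{i,m}\}$ for
$1\le i\le k$. Here $z_h\sim p_{i,a}$ when $i\le h$, and $p_{i,a}\sim p_{j,b}$
when $a\ne b$ and either $1\le|i-j|\le\ell$ or $i=j=k$. The fractional clique
and colouring below are those of Xu and Zhu, who extended the case $m=2$
from~\cite{BHKS}. Only the bookkeeping is different.

\begin{theorem}[{Xu and Zhu~\cite[Theorem~1.3]{XZ}}]
Let $Q_j=0$ for $j\le0$, $Q_1=1$, and
$Q_j=mQ_{j-1}-(m-1)^\ell Q_{j-\ell-1}$ for $j\ge2$. Then
$\chif(T_{k,\ell}(K_m))=\ell+1+(m-1)^k/Q_k$ and $\gcd(Q_k,m-1)=1$, so the
reduced denominator is $Q_k$.
\end{theorem}

\begin{proof}
Put $s_j=0$ for $j\le0$ and $(m-1)s_j=1+s_{j-1}+\cdots+s_{j-\ell}$ for
$j\ge1$. By induction $d_j=s_j-s_{j-1}\ge0$. We have $md_1=s_1+1$, and
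subtracting consecutive equations gives
\[
 md_j=s_j-s_{j-\ell-1}\qquad(j\ge2).
\]
Hence $Q_j=(m-1)^js_j$. The recurrence gives $Q_k\equiv1\pmod{m-1}$, so it
remains to show that the fractional chromatic number is $\ell+1+1/s_k$.

Give weight $d_j$ to each vertex of the $j$th layer from the end, and weight
$s_k-s_{k-h}$ to $z_h$. By induction, an independent set within the last $j$
layers has weight at most $s_j$. Indeed, if it has at most one vertex in the
first of these layers, its weight is at most $d_j+s_{j-1}$. Otherwise $j\ge2$,
it misses the next $\ell$ layers, and its weight is at most
$md_j+s_{j-\ell-1}$. The non-neighbours of $z_h$ lie in the last $k-h$ layers,
so every independent set has weight at most $s_k$. The total weight is
$ms_k+\sum_{h=1}^{\ell}(s_k-s_{k-h})=(\ell+1)s_k+1$, which proves the lower
bound.

For the upper bound, take a copy $C_1$ of the interval $(-1,s_k]$ and copies
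$C_2,\ldots,C_{\ell+1}$ of $(0,s_k]$, all disjoint, with subscripts read
modulo $\ell+1$. The intervals $J_1=(-1,s_1]\subseteq C_1$ and
$J_j=(s_{j-\ell-1},s_j]\subseteq C_j$ for $2\le j\le k$ are pairwise disjoint.
Cut $J_j$ into $m$ intervals $J_{j,1},\ldots,J_{j,m}$ of length $d_j$. Let
$U_i=(s_i,s_k]\subseteq C_i$. Then $U_k$ is empty, and $U_i$ misses $J_j$ for
$j\le i+\ell$ and misses $U_j$ for $1\le|i-j|\le\ell$. Assign $C_{h+1}$ to
$z_h$ and $U_i\cup J_{1,a}\cup\cdots\cup J_{i,a}$ to $p_{i,a}$. Adjacent
vertices receive disjoint sets, each of length $s_k$, out of a total length
$(\ell+1)s_k+1$. All endpoints are rational, so subdividing into short
intervals of equal length gives a $b$-fold colouring with
$(\ell+1+1/s_k)b$ colours, for some $b$.
\end{proof}

\end{document}
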